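\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Guide}{Reader's guide}

\begin{document}
\title[Dense Teichm\"uller discs in Q(1,1,1,1)]
{Dense Teichm\"uller discs in Q(1,1,1,1) without measure rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LLL$ be the locus of genus three translation surfaces that
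corresponds to the stratum $\QQQ(1,1,1,1)$. Hubert, Lanneau and M\"oller
showed that a surface in $\LLL$ coming from Thurston's construction has a
dense $\GL_2^+(\R)$-orbit if its trace field is cubic and one of its
completely periodic directions is not parabolic.
\par
We give a short proof that needs neither Ratner's theorem, nor the theorem
of Eskin, Mirzakhani and Mohammadi, nor a list of cylinder configurations.
Its dynamical ingredients are Kronecker's theorem and the ergodicity of the
Teichm\"uller flow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

McMullen \cite{Mc} determined the $\GL_2^+(\R)$-orbit closures in genus two
by cutting surfaces into tori and applying Ratner's theorem. Hubert,
Lanneau and M\"oller \cite{HLM1,HLM2} carried this method over to the
hyperelliptic locus $\LLL\subset\HHH^{\rm odd}(2,2)$, which is isomorphic
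to $\QQQ(1,1,1,1)$, and Nguyen \cite{Ng} carried it over to
$\HHH^{\rm hyp}(4)$. Our subject is the main result of \cite{HLM2}.

\begin{Theorem}[Hubert--Lanneau--M\"oller]\label{closure}
Suppose that $(X,\omega)\in\LLL$ comes from Thurston's construction, that
its trace field has degree $3$, and that some completely periodic direction
of $(X,\omega)$ is not parabolic. Then
$$\ol{\GL_2^+(\R)\cdot(X,\omega)}=\LLL.$$
\end{Theorem}

The original proof lists eleven configurations of cylinders and excludes
six of them. It treats the other five by a chain of resplittings and
repeated use of Ratner's theorem.

Today one can also argue as follows. The orbit closure is an affine
invariant submanifold, by Eskin--Mirzakhani--Mohammadi \cite{EM,EMM}. By
Wright \cite{Wr1}, its field of definition is either $\Q$ or the trace
field. In the first case it is $\LLL$. In the second it is a closed orbit,
which the theorems of Smillie and Veech rule out. See
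\cite[Section~5]{HW} and \cite{AN} for related uses of these tools. This
deduction is brief, but it rests on the measure classification of
\cite{EM}.

We give a direct proof, which does not require the orbit closure to be a
manifold. Say that $(X,\omega)$ has \emph{independent periods} if
integration of $\omega$ is injective on $H_1(X;\Q)$. Theorem~\ref{closure}
is a special case of the following statement.

\begin{Theorem}\label{general}
Suppose that $(X,\omega)\in\LLL$ has independent periods and two completely
periodic directions, at least one of which is not parabolic. Then its
$\GL_2^+(\R)$-orbit is dense in $\LLL$.
\end{Theorem}

\begin{Guide}
Sections~\ref{background} and~\ref{periodic} fix the notation. The main
step is Lemma~\ref{drift}. Perturb the imaginary periods of a horizontally
periodic surface by $v/t$ and apply the horocycle flow for time $t$. Along
suitable times $t\to\infty$ the result converges to a horizontally periodic
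surface, whose real periods have changed by $v$ and whose cylinders have
kept their areas. So a vertical twist that stays in the orbit closure lets
us vary the horizontal circumferences. This destroys rational relations
among the moduli and yields new horizontal twists (Lemma~\ref{separate}).
\par
In Section~\ref{proofs} we start from the twist provided by the
non-parabolic direction and pass back and forth between the two directions.
We obtain surfaces in the orbit closure whose real periods fill an open
set. By Lemma~\ref{hopf}, this implies density. Section~\ref{examples}
records two further applications.
\par
Several of the ideas are borrowed. The use of Kronecker's theorem on
cylinder twists is standard; see \cite{SW}, \cite{HLM2} and
\cite[Section~3]{Wr2}. Following two nearby unipotent orbits until they
drift apart is the method of Ratner \cite{Ra} and Margulis. For Prym
eigenform loci, Lanneau and Nguyen \cite{LN} determined orbit closures from
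periodic directions, also independently of \cite{EM,EMM}. Closest to our
argument is Wright's proof of the Cylinder Deformation Theorem
\cite[Section~4]{Wr2}, from which we take the idea of varying
circumferences to make moduli independent. There the required deformations
exist because the orbit closure is linear, whereas here Lemma~\ref{drift}
constructs them. Lemma~\ref{hopf} is a form of Hopf's argument.
\end{Guide}

\section{Background}\label{background}

The locus $\LLL$ consists of the pairs $(X,\omega)\in\HHH(2,2)$ such that
$X$ has a hyperelliptic involution $\iota$ fixing both zeros of $\omega$.
Dividing by $\iota$ identifies $\LLL$ with the connected stratum
$\QQQ(1,1,-1^6)$. We usually write $X$ for $(X,\omega)$.

A direction is \emph{completely periodic} if its cylinders and saddle
connections cover $X$. It is \emph{parabolic} if, in addition, the moduli
of these cylinders have rational ratios. The \emph{trace field} is
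generated by the traces of the elements of the Veech group
$\SL(X,\omega)$, the stabilizer of $X$ in $\SL_2(\R)$.

Let $\Sigma$ be the set of zeros, and let $H$ be the $(-1)$-eigenspace of
$\iota$ in $H^1(X,\Sigma;\R)$. Since $\iota$ fixes $\Sigma$ pointwise and
acts by $-1$ on absolute cohomology, the natural map $H\to H^1(X;\R)$ is an
isomorphism. In particular $\dim H=6$. The pair
$$(x,y)=([{\rm Re}\,\omega],[{\rm Im}\,\omega])\in H\times H$$
gives local (orbifold) coordinates on $\LLL$.

We use the following standard description of convergence. Let $Y_n\to Y$ in
$\LLL$. Let $f_n\colon Y_n\to Y_n'$ be piecewise affine homeomorphisms onto
surfaces of $\LLL$, taking zeros to zeros. Then
\begin{equation}\label{converge}
\sup\|Df_n-{\rm Id}\|\to0\quad\Longrightarrow\quad Y_n'\to Y.
\end{equation}
Indeed, the quasiconformal dilatation of $f_n$ tends to $1$, and $f_n$
changes each period by an amount tending to $0$.

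Put $u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and
$g_t=\left(\begin{smallmatrix}e^t&0\\0&e^{-t}\end{smallmatrix}\right)$. We
quote two classical results.

\begin{Theorem}[Kronecker]\label{kronecker}
For $m\in\R^k$, the closure of $\{tm:t\geq t_0\}$ in $(\R/\Z)^k$ does not
depend on $t_0$. It is the image of the space of all $\theta\in\R^k$ that
satisfy every homogeneous rational linear relation satisfied by $m$.
\end{Theorem}

\begin{Theorem}[Masur \cite{Ma}, Veech \cite{Ve}]\label{ergodic}
On the area one part of $\LLL\cong\QQQ(1,1,-1^6)$, the flow $g_t$ is
ergodic for a finite invariant measure of full support. In particular, the
surfaces $Y$ for which $\{\lambda g_tY:\lambda>0,\ t\geq0\}$ is dense in
$\LLL$ form a dense subset of $\LLL$.
\end{Theorem}

\section{Completely periodic directions}\label{periodic}

In this section and the next, $X\in\LLL$ is completely periodic in the
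horizontal direction and $\ZZZ$ is its $\GL_2^+(\R)$-orbit closure.
Horizontal curves are oriented to the right.

A \emph{band} is either a cylinder fixed by $\iota$ or a pair of cylinders
exchanged by $\iota$. Let $C_1,\dots,C_k$ be the horizontal bands. The
cylinders of $C_i$ have a common height $h_i$, a common core class
$\alpha_i\in H_1(X;\Z)$, and circumference $c_i=x(\alpha_i)$. Let
$\eta_i\in H$ be the class that counts upward crossings of $C_i$, with
sign. It vanishes on horizontal saddle connections, and
$$y=\sum_i h_i\eta_i .$$
Evaluating on saddle connections that cross a single cylinder shows that
the $\eta_i$ are linearly independent. We call their span $T$ the
\emph{twist space}. In $H^1(X;\R)\cong H$, the class $\eta_i$ is
Poincar\'e dual to a nonzero multiple of $\alpha_i$. Hence the $\alpha_i$
are linearly independent too. They span an isotropic subspace, so
$k\leq3$.

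\begin{Definition}
Let $\OOO\subset H$ be the open convex cone of classes that are positive on
all horizontal saddle connections. Choose in each cylinder a saddle
connection $\delta$ going from the bottom to the top. For $\xi\in\OOO$, let
$X(\xi)$ be the surface glued from cylinders in the same pattern as $X$,
with the following parameters:
\begin{itemize}
\item each horizontal saddle connection $\sigma$ has length $\xi(\sigma)$;
\item in each cylinder of $C_i$, the segment $\delta$ has holonomy
$\bigl(\xi(\delta),\,c_ih_i/\xi(\alpha_i)\bigr)$.
\end{itemize}
\end{Definition}

Thus $X(\xi)$ has real period class $\xi$, and every cylinder has the same
area as on $X$. The involution persists because $\xi$ is anti-invariant. So
$\xi\mapsto X(\xi)$ is a continuous map $\OOO\to\LLL$ with $X(x)=X$.

We have $\OOO+T=\OOO$, and adding an element of $T$ to $\xi$ only twists
the cylinders. Adding $\xi(\alpha_i)\eta_i$ performs a full Dehn twist in
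each cylinder of $C_i$. Hence the map
$\theta\mapsto X(\xi+\sum\theta_i\xi(\alpha_i)\eta_i)$ is defined on
$(\R/\Z)^k$. In these coordinates $u_t$ is the translation by $t\,m(\xi)$,
where
$$m_i(\xi)=\frac{c_ih_i}{\xi(\alpha_i)^2}$$
are the moduli of $X(\xi)$. Theorem~\ref{kronecker} therefore gives:

\begin{Lemma}\label{twist}
Suppose that $X(\xi)\in\ZZZ$ and that $\theta\in\R^k$ satisfies every
rational linear relation among the $m_i(\xi)$. Then
$X(\xi+\sum\theta_i\xi(\alpha_i)\eta_i)\in\ZZZ$.\qed
\end{Lemma}

\section{Finding surfaces in the closure}\label{steps}

The first two lemmas of this section produce surfaces $X(\xi)$ in $\ZZZ$.
The third says when we have found enough of them.

\begin{Definition}
A class $v\in H$ is \emph{admissible} if the surface $X_\eps$ with
coordinates $(x,y+\eps v)$ lies in $\ZZZ$ for all small $\eps>0$.
\end{Definition}

Positive multiples of an admissible class are admissible.

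\begin{Lemma}\label{drift}
If $v$ is admissible and $x+v\in\OOO$, then $X(x+v)\in\ZZZ$.
\end{Lemma}

\begin{proof}
Put $\xi=x+v$. For large $t$ the surface $Y_t=u_tX_{1/t}$ lies in $\ZZZ$,
and its periods are
$$(\xi+ty,\ y+v/t).$$
By Theorem~\ref{kronecker} we can let $t\to\infty$ along a sequence on
which all the numbers $th_i/\xi(\alpha_i)$ tend to $0$ modulo $1$. We show
that $Y_t\to X(\xi)$ along this sequence.

The horizontal saddle connections of $X$ persist on $X_{1/t}$ and cut it
into annuli, one for each cylinder. Each annulus is the quotient, by a
translation, of a planar strip between two periodic polygonal lines.
Applying $u_t$ gives the same description of $Y_t$.

Consider the annulus of $Y_t$ that comes from a cylinder of $C_i$. An edge
$\sigma$ of its boundary has $y(\sigma)=0$, so its holonomy is
\begin{equation}\label{edges}
\bigl(\xi(\sigma),\ v(\sigma)/t\bigr)\ \longrightarrow\
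\bigl(\xi(\sigma),\,0\bigr).
\end{equation}
Let $N$ be the integer nearest to $th_i/\xi(\alpha_i)$. The class
$\delta-N\alpha_i$ joins the same two vertices of the annulus as $\delta$,
and its holonomy is
$$\Bigl(\xi(\delta)+th_i-N\xi(\alpha_i),\ \
h_i+\frac{v(\delta)-Nv(\alpha_i)}{t}\Bigr).$$
Since $th_i-N\xi(\alpha_i)\to0$ and $\xi(\alpha_i)-v(\alpha_i)=c_i$, this
vector tends to
\begin{equation}\label{cross}
\Bigl(\xi(\delta),\ h_i-\frac{h_iv(\alpha_i)}{\xi(\alpha_i)}\Bigr)
=\Bigl(\xi(\delta),\ \frac{c_ih_i}{\xi(\alpha_i)}\Bigr).
\end{equation}

As $\xi\in\OOO$, the two polygonal lines are graphs, and by \eqref{edges}
their slopes tend uniformly to $0$. The vector \eqref{cross} is not
horizontal. So for large $t$ the straight segment representing
$\delta-N\alpha_i$ meets the two lines only at its endpoints, and hence
lies in the strip. Cut the annulus along this segment. By \eqref{edges} and
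\eqref{cross}, the resulting polygon converges, vertex by vertex, to the
parallelogram that forms the corresponding cylinder of $X(\xi)$. The gluing
pattern does not depend on $t$, so $Y_t\to X(\xi)$.
\end{proof}

\begin{Lemma}\label{separate}
Let $v$ be admissible and put $r_i=v(\alpha_i)/c_i$. Let $I$ be the set of
indices $i$ such that $r_i\neq r_j$ for all $j\neq i$. Then
$$X(x+sv+w)\in\ZZZ$$
for every $w\in{\rm span}\{\eta_i:i\in I\}$ and every $s\geq0$ with
$x+sv\in\OOO$.
\end{Lemma}

\begin{proof}
The allowed values of $s$ form an interval $[0,s_0)$ with
$0<s_0\leq\infty$. For $0<s<s_0$, Lemma~\ref{drift} gives
$X(x+sv)\in\ZZZ$. The moduli of this surface are
$$m_i(x+sv)=\frac{h_i}{c_i}\,(1+sr_i)^{-2}.$$
For distinct values of $r$ the functions $s\mapsto(1+sr)^{-2}$ are linearly
independent, since the non-constant ones have distinct poles. So if
$q\in\Q^k$ has $q_i\neq0$ for some $i\in I$, then $\sum_jq_jm_j(x+sv)$ is a
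nonzero rational function of $s$ and has finitely many zeros.

Hence, for all but countably many $s$, no rational relation among the
moduli involves an index of $I$. For these $s$ the assertion follows from
Lemma~\ref{twist}. Since $\ZZZ$ is closed, it holds for all $s\in[0,s_0)$.
\end{proof}

\begin{Lemma}\label{hopf}
If $X(\xi)\in\ZZZ$ for all $\xi$ near $x$, then $\ZZZ=\LLL$.
\end{Lemma}

\begin{proof}
Choose $Y_n\to X$ in the dense set of Theorem~\ref{ergodic}, and let
$\xi_n\to x$ be the real period class of $Y_n$. For large $n$ the surfaces
$Y_n'=X(\xi_n)$ lie in $\ZZZ$, and they also tend to $X$. A triangulation
of $X$ by saddle connections persists on $Y_n$ and $Y_n'$ and defines a
piecewise affine map $f_n\colon Y_n\to Y_n'$. Corresponding edges have the
same horizontal component. So on each triangle
$$Df_n=\begin{pmatrix}1&0\\a_n&b_n\end{pmatrix}
\qquad\text{and}\qquad
g_t\,Df_n\,g_t^{-1}=\begin{pmatrix}1&0\\e^{-2t}a_n&b_n\end{pmatrix},$$
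where $a_n\to0$ and $b_n\to1$. The second matrix tends to the identity
uniformly in $t\geq0$.

Given $Y\in\LLL$, choose $\lambda_n>0$ and $t_n\geq0$ with
$\lambda_ng_{t_n}Y_n\to Y$. By \eqref{converge} we also have
$\lambda_ng_{t_n}Y_n'\to Y$. Hence $Y\in\ZZZ$.
\end{proof}

\section{Surfaces with independent periods}\label{proofs}

Let $X$ be as in Theorem~\ref{general}, with orbit closure $\ZZZ$. Using
$\GL_2^+(\R)$, we make the two completely periodic directions horizontal
and vertical. Primes denote the vertical data: the bands $C_j'$, their
classes $\eta_j'$, which count crossings from left to right, and the twist
space $T'$. Note that $x\in T'$. A rotation by $\pi/2$ preserves $\ZZZ$, so
the lemmas above apply to both directions.

\subsection{Consequences of independence}

\begin{Lemma}\label{linear}
Each of the two directions has exactly three bands, and their
circumferences are linearly independent over $\Q$. Moreover
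$H=T\oplus T'$, and the map $v\mapsto(v(\alpha_i)/c_i)_i$ is an isomorphism
$T'\to\R^3$ sending $x$ to $(1,1,1)$.
\end{Lemma}

\begin{proof}
A class in $H_1(X;\Q)$ on which all $\eta_i$ and $\eta_j'$ vanish is
annihilated by $y$ and $x$, so it is zero. Since the $\eta_i$ and $\eta_j'$
are rational classes, they span $H$. There are at most three of each kind
and $\dim H=6$. So there are exactly three of each kind, and
$H=T\oplus T'$.

The $c_i$ are the periods of the independent classes $\alpha_i$, so they
are independent over $\Q$. The same holds vertically. Finally, the
annihilator of the $\alpha_i$ in $H$ has dimension $3$ and contains $T$. It
therefore equals $T$, which gives the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{general}}

Call a subspace of $T$ or of $T'$ \emph{free} if twisting $X$ by any of its
elements gives a surface in $\ZZZ$. Call a band free if the line spanned by
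its class is free. Twisting by $\eps v$, with $v\in T'$, changes the
coordinates to $(x,y+\eps v)$. So every element of a free subspace of $T'$
is admissible.

\begin{Claim}\label{one}
Some band is free.
\end{Claim}

\begin{proof}[Proof of the Claim]
We may assume that the vertical direction is not parabolic. Its vector of
moduli then lies on no rational line, so Lemma~\ref{twist} gives a free
subspace of $T'$ of dimension at least $2$. Choose $v$ in this subspace,
not proportional to $x$. By Lemma~\ref{linear}, the three numbers
$r_i=v(\alpha_i)/c_i$ are not all equal. Hence one of them differs from
both of the others. By Lemma~\ref{separate} with $s=0$, the corresponding
horizontal band is free.
\end{proof}

\begin{Claim}\label{all}
One of the spaces $T$ and $T'$ is free.
\end{Claim}

\begin{proof}[Proof of the Claim]
By Claim~\ref{one} and symmetry, we may assume that $C_1'$ is free. Apply
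Lemma~\ref{separate} with $v=\eta_1'$ and $s=0$. The number $v(\alpha_i)$
is an integer, and it is nonzero exactly when $C_i$ crosses $C_1'$. As the
$c_i$ have irrational ratios, the nonzero $r_i=v(\alpha_i)/c_i$ are
pairwise distinct. So every band crossing $C_1'$ is free. If at least two
bands cross $C_1'$, then all three $r_i$ are distinct and $T$ is free.

Otherwise just one band crosses $C_1'$, say $C_1$, and it is free. It must
cross a second vertical band. If not, $C_1$ and $C_1'$ would have the same
closure. The boundary of this set would be both horizontal and vertical,
hence finite, so the set would be all of $X$. This is impossible, since
there are three horizontal bands. The first paragraph, applied to $C_1$
with the directions exchanged, now shows that $T'$ is free.
\end{proof}

By symmetry we may assume that $T'$ is free. Given $\xi\in\OOO$, write
$\xi=x+v+w$ with $v\in T'$ and $w\in T$. Then $v$ is admissible and
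$x+v=\xi-w\in\OOO$. If the three numbers $r_i=\xi(\alpha_i)/c_i-1$ are
distinct, Lemma~\ref{separate} with $s=1$ gives $X(\xi)\in\ZZZ$. Such $\xi$
are dense in $\OOO$, so $X(\xi)\in\ZZZ$ for every $\xi\in\OOO$. By
Lemma~\ref{hopf}, $\ZZZ=\LLL$.\qed

\subsection{Proof of Theorem~\ref{closure}}\label{cubic}

Let $K$ be the trace field. We check the hypotheses of
Theorem~\ref{general}.

Independence of the periods is classical (compare \cite{KS}). Let
$\Lambda\subset\C=\R^2$ be the image of $H_1(X;\Q)$ under integration of
$\omega$. Every $A\in\SL(X,\omega)$ preserves $\Lambda$, and
$A+A^{-1}={\rm tr}(A)\,{\rm Id}$. So $\Lambda$ is a vector space over $K$.
It spans $\R^2$ over $\R$, so $\dim_K\Lambda\geq2$ and
$\dim_\Q\Lambda\geq6$. Thus $X$ has independent periods.

By hypothesis, $X$ has a completely periodic direction that is not
parabolic. An affine automorphism preserving this direction permutes its
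finitely many saddle connections. Its derivative then has an eigenvalue
$\pm1$, and hence trace $\pm2$. Since $K\neq\Q$, some element of
$\SL(X,\omega)$ moves the direction, and the image is a second completely
periodic direction.\qed

\section{Examples}\label{examples}

Section~\ref{cubic} does not use Thurston's construction, so that
hypothesis can be removed from Theorem~\ref{closure}. For instance, the
Arnoux--Yoccoz surface lies in $\LLL$, has a cubic trace field, and has
completely periodic directions \cite{HLM1}. None of them is parabolic,
because its Veech group has no parabolic element \cite{HL}. We recover the
theorem of \cite{HLM1} that its orbit is dense in $\LLL$.

The proofs also apply to both components of $\HHH(4)$. There one ignores
the involution, takes $H=H^1(X,\Sigma;\R)=H^1(X;\R)$, and lets each
cylinder be a band.

\end{document}
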